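\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\UC}{\mathfrak{U}}
\newcommand{\LC}{\mathfrak{L}}
\newcommand{\UP}{\overline{H}}
\newcommand{\LP}{\underline{H}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Brelot's theorem for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize resolutivity for the porous medium equation in
cylinders with an arbitrary bounded base. For every $m>0$, a bounded
boundary function of any sign is resolutive if and only if it is
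measurable with respect to an explicit measure, which does not depend
on $m$. In the slow diffusion case we also determine all nonnegative
resolutive functions, bounded or not.
\end{abstract}

\maketitle

\section{Introduction}

The porous medium equation
\[
\frac{\partial u}{\partial t}-\Delta u^m=0,\qquad u^m=|u|^{m-1}u,
\]
describes slow diffusion when $m>1$ and fast diffusion when $0<m<1$;
see \cite{DK,Vazquez}. We study its Dirichlet problem in a cylinder
$\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\R^N$ is any bounded
open set. To an arbitrary function $g$ on the parabolic boundary,
Perron's method assigns an upper solution $\UP_g$ and a lower solution
$\LP_g$. One calls $g$ resolutive if they agree and solve the equation.
For harmonic functions, Wiener \cite{Wiener} proved that continuous
functions are resolutive. Brelot \cite{Brelot} then found all
resolutive functions: they are the ones that are integrable with
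respect to harmonic measure. For the heat equation, see \cite{Watson}.

Kinnunen, Lindqvist and Lukkari \cite{KLL} proved the counterpart of
Wiener's theorem: when $m>1$, nonnegative continuous functions are
resolutive in every cylinder. They asked about the case $m<1$ and
suggested an extension to $\partial_tu=\Delta A(u)$. Avelin and Lukkari
\cite{AL} and Bj\"orn, Bj\"orn, Gianazza and Siljander \cite{BBGS}
later obtained comparison principles in more general sets. The latter
paper also treats boundary regularity and unique solvability in certain
finite unions of cylinders; see \cite{Abdulla} for earlier work on
noncylindrical domains. Lehtel\"a and Lukkari \cite{LL} identified
Perron solutions with very weak solutions, and Moring and Scheven
\cite{MScheven} proved the comparison principle in general cylinders
for $m<1$. For the $p$-parabolic equation, Avelin and Parviainen
\cite{AP} recently proved Wiener's theorem in all bounded open sets. The
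resolutivity results in these works concern continuous data.

Our aim is the counterpart of Brelot's theorem. The first main result,
Theorem~\ref{thm:main}, holds for all $m>0$ and for data of any sign:
\emph{a bounded function is resolutive if and only if it is Lebesgue
measurable on the bottom of the cylinder and measurable with respect to
$\omega\times\mathrm dt$ on the lateral boundary}, where $\omega$ is the
harmonic measure of $\Omega$. Thus all bounded Borel functions are
resolutive, and the bounded resolutive functions are the same as for
the heat equation. We also identify $\UP_g$ and $\LP_g$ when they
differ. The proof covers a large class of nonlinearities $A$, see
Remark~\ref{rem:A}.

The second main result, Theorem~\ref{thm:slow}, determines all
resolutive functions $g$ with values in $[0,\infty]$ when $m>1$. Here
the answer differs from the linear one. On the lateral boundary, $g^m$
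has to be integrable with respect to harmonic measure, locally in
$(0,T)$. No size restriction is needed at or near $t=0$, and the initial
values have to be measurable exactly when the data have finite mass. We
also treat sign-changing data of finite mass for all $m>0$
(Theorem~\ref{thm:finite}), and nonnegative measurable data of any size
for $(N-2)_+/N<m<1$ (Theorem~\ref{thm:fast}). For unbounded data with
$m\le(N-2)_+/N$ we obtain the equality $\UP_g=\LP_g$ only almost
everywhere. Noncylindrical domains are not considered.

Brelot's argument adds up countably many small superharmonic
corrections. Supersolutions of the porous medium equation cannot be
added, so we add source terms instead. A source term was already used in
\cite{KLL} to keep a supersolution above smooth data. The new point is
that the solution can be lifted to the prescribed values at every
boundary point, irregular or not, by a source that is arbitrarily small
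in $L^1$ with the torsion function of $\Omega$ as a weight. The equation
is contractive in this norm, so countably many such sources can be
combined. Unbounded data require in addition a two-sided pointwise
estimate for time integrals of $u^m$, valid in every bounded domain.

\section{Weak solutions and dual solutions}

Let $N\ge1$ and $m>0$. For a bounded open set $U\subset\R^N$ we write
$U_{t_1,t_2}=U\times(t_1,t_2)$ and
\[
\partial_pU_{t_1,t_2}=(\overline U\times\{t_1\})\cup(\partial U\times[t_1,t_2]).
\]
The cylinder is \emph{regular} if $U$ has a smooth boundary. Statements
made for $\Omega_T$ will also be used in other cylinders. We fix an
exhaustion of $\Omega_T$ by regular cylinders
$Q_j=\Omega_j\times(\tau_j,T)$, with $\Omega_j\Subset\Omega_{j+1}$ and
$\tau_j\downarrow0$.

\begin{definition}
Let $f$ be continuous. A continuous function $u:\Omega_T\to\R$ is a
\emph{weak solution with source $f$} if
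$u^m\in L^2_{loc}(0,T;H^1_{loc}(\Omega))$ and
\[
\iint_{\Omega_T}(-u\varphi_t+\nabla u^m\cdot\nabla\varphi)\dif x\dif t
=\iint_{\Omega_T}f\varphi\dif x\dif t
\]
for all $\varphi\in C_0^\infty(\Omega_T)$. If no source is mentioned,
then $f=0$.
\end{definition}

We use some classical potential theory, see \cite{AG}. Let $G$ be the
Green operator of $-\Delta$ in $\Omega$, and let $\omega_x$ be the
harmonic measure at $x\in\Omega$. The same objects for $\Omega_j$ are
denoted by $G_j$ and $\omega_x^j$. The kernels of $G_j$ increase to the
kernel of $G$, and $\omega_x^j\to\omega_x$ weakly on $\overline\Omega$.
If $Y\in C(\overline\Omega)$ and $-\Delta Y\le F$ in the sense of
distributions, with $F$ bounded, then
\begin{equation}\label{eq:repr}
Y(x)\le\int_{\partial\Omega}Y\dif\omega_x+G[F](x).
\end{equation}
This follows from the maximum principle in $\Omega_j$ by letting
$j\to\infty$.

The torsion function $\rho=G[1]$ is positive and bounded, and it belongs
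to $H_0^1(\Omega)$. Put $\omega=\int_\Omega\omega_x\dif x$. Since
$\omega_x(E)$ is harmonic in $x$, we have $\omega(E)=0$ if and only if
$\omega_x(E)=0$ for all $x$. We define a finite measure on
$\partial_p\Omega_T$ by
\[
\mu=\rho\dif x\quad\text{on }\Omega\times\{0\},\qquad
\mu=\omega\times\mathrm dt\quad\text{on }\partial\Omega\times[0,T].
\]
On $\partial_p\Omega_T$, the terms \emph{measurable} and \emph{almost
everywhere} refer to the completion of $\mu$. For a function $u$ in
$\Omega_T$ and boundary functions $g$ and $h$ we set
\begin{align*}
I_u(x,t)&=G[u(\cdot,t)](x)+\int_0^tu^m(x,s)\dif s,\\
J_g(x,t)&=G[g(\cdot,0)](x)+\int_0^t\!\int_{\partial\Omega}g^m\dif\omega_x\dif s,\\
D(g,h)&=\int_\Omega(g-h)_+(x,0)\,\rho\dif x
+\int_0^T\!\!\int_{\partial\Omega}(g^m-h^m)_+\dif\omega\dif t.
\end{align*}
Suppose that $u\in C(\overline\Omega_T)$ is a weak solution with source
$f\in C(\overline\Omega_T)$ and boundary values $g$. Integrating the
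equation in time and applying \eqref{eq:repr} to
$\pm\int_0^tu^m\dif s$, we find that
\begin{equation}\label{eq:dual}
I_u(x,t)=J_g(x,t)+\int_0^tG[f(\cdot,s)](x)\dif s\quad\text{in }\Omega_T.
\end{equation}
This identity will serve as the boundary condition for rough data. It is
a version of the weak dual formulation in \cite{BV}. The following
uniqueness argument is classical, compare \cite{BC}.

\begin{lemma}\label{lem:unique}
If $u$ and $v$ are bounded and continuous in $\Omega_T$ and $I_u=I_v$,
then $u=v$.
\end{lemma}
\begin{proof}
Let $w=u-v$ and $W=u^m-v^m$, so that $G[w(t)]=-\int_0^tW\dif s$. The
function $E(t)=\int_\Omega w(t)G[w(t)]\dif x$ is nonnegative and
$E(0+)=0$. By the symmetry of $G$,
\[
E(t')-E(t)=-\int_\Omega(w(t')+w(t))\int_t^{t'}W\dif s\dif x.
\]
Hence $E'=-2\int_\Omega wW\dif x\le0$. It follows that $E=0$ and $wW=0$.
\end{proof}

The next proposition collects standard facts, see
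\cite{DiBenedetto,MSchatzler,Sacks,Vazquez}. We derive them from the
interior estimate of Sacks, since we need all $m>0$, both signs and a
source at the same time.

\begin{proposition}\label{prop:basic}
The following statements hold.
\begin{enumerate}
\item If $Q=U_{t_1,t_2}$ is regular and $g,f\in C(\overline Q)$, there is
a unique weak solution $u\in C(\overline Q)$ with source $f$ and $u=g$ on
$\partial_pQ$. It satisfies $|u|\le\|g\|_\infty+(t_2-t_1)\|f\|_\infty$.
\item A locally uniformly bounded sequence of weak solutions with source
$f$ has a subsequence converging locally uniformly to a weak solution
with source $f$.
\item If $u$ and $v$ are weak solutions with sources $f$ and $\tilde f$,
then
\[
\partial_t(u-v)_+-\Delta(u^m-v^m)_+\le(f-\tilde f)_+
\]
in the sense of distributions.
\end{enumerate}
\end{proposition}
\begin{proof}
Uniqueness in (1) follows from \eqref{eq:dual} and
Lemma~\ref{lem:unique}. For existence we extend the data slightly beyond
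$t_2$, so that the top of $Q$ needs no attention. Choose odd smooth
functions $A_n$ with $A_n'>0$ and $A_n(s)=s^m$ for $|s|\ge1/n$. Let $g_n$
and $f_n$ be smooth and converge uniformly to $g$ and $f$. By
\cite[Chapter~V]{LSU} there are classical solutions
$u_n\in C(\overline Q)$ of $\partial_tu_n-\Delta A_n(u_n)=f_n$ with
boundary values $g_n$. The maximum principle gives the bound in (1) for
the approximate problems. Fix $M$ with $|u_n|,|f_n|\le M-1$.

The theorem of Sacks \cite{Sacks}, see also \cite[Chapter~7]{Vazquez},
states that such solutions have an interior modulus of continuity which
is independent of $n$ and depends on the data only through $M$. Testing
with $\varphi^2A_n(u_n)$, where $\varphi\in C_0^\infty(Q)$, bounds
$\nabla A_n(u_n)$ in $L^2_{loc}$ in terms of $M$. Thus a subsequence
converges locally uniformly to a weak solution $u$ with source $f$.

To check the boundary values, let $\xi=(x_0,t_0)\in\partial_pQ$ and
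$-M<a<g(\xi)$, with $a\ne0$. The functions
\[
\pi_n(s)=\int_a^s\frac{A_n'(r)}{r+M}\dif r,\qquad s>-M,
\]
converge locally uniformly to a strictly increasing function. The
function $p=\pi_n(u_n)$ is bounded uniformly in $n$ and satisfies
$p_t-|\nabla p|^2=\pi_n'(u_n)((u_n+M)\Delta p+f_n)$. If $\psi$ is smooth
and $\psi<p$ on $\partial_pQ$, then at a first point of contact with $p$
we have
\begin{equation}\label{eq:touch}
\psi_t-|\nabla\psi|^2\ge\pi_n'(u_n)\big((u_n+M)\Delta\psi-M\big).
\end{equation}
For a ball $B(y,r)$ let $b(x)=K(e^{-N|x-y|^2/r^2}-e^{-N})$. Both
$|\nabla b|$ and $\Delta b$ tend to $+\infty$ uniformly on
$\overline U\setminus B(y,r)$ as $K\to\infty$. Below, $n$ is large.

If $x_0\in\partial U$, take a ball whose closure meets $\overline U$ only
at $x_0$, and let $\psi=b-\Lambda(t-t_0)^2$. Choosing first $\Lambda$ and
then $K$ large, we get $\psi<p$ on $\partial_pQ$, and \eqref{eq:touch}
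fails everywhere.

If $x_0\in U$, then $t_0=t_1$. Choose $r,\delta>0$ such that
$B(x_0,2r)\subset U$, $p>\delta$ on $B(x_0,2r)\times\{t_1\}$, and
$|\pi_n(s)|\le\delta$ implies $|s-a|\le|a|/2$. Take $y=x_0$ and $K$
large, and redefine $b$ smoothly in $B(x_0,r)$ so that $0\le b\le\delta$
there. Let $\psi=b-\Lambda(t-t_1)$ for $t\le t_1+\delta/\Lambda$. Again
$\psi<p$ on the parabolic boundary, and \eqref{eq:touch} fails outside
$B(x_0,r)$. At a point of contact inside this ball we have
$|p|\le\delta$, so $\pi_n'(u_n)$ is bounded. Then \eqref{eq:touch} fails
if $\Lambda$ is large.

In both cases $p\ge\psi$ near $\xi$, where $\psi$ is independent of $n$
and $\psi(\xi)\ge0$. Hence $\liminf_{z\to\xi}u(z)\ge a$. Letting
$a\to g(\xi)$ and treating $-u$ in the same way proves (1).

By uniqueness, every weak solution is locally a limit of classical
solutions as above. It inherits their modulus of continuity and gradient
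bound, which gives (2). For the classical solutions, (3) with $A_n$ in
place of the power follows from Kato's inequality
$\Delta W_+\ge\chi_{\{W>0\}}\Delta W$, and it passes to the limit.
\end{proof}

Let $u,v\in C(\overline\Omega_T)$ be weak solutions with sources
$f,\tilde f\in C(\overline\Omega_T)$ and boundary values $g,h$. We
integrate (3) in time, apply \eqref{eq:repr} to
$\int_0^t(u^m-v^m)_+\dif s$, and integrate over $\Omega$. The result is
\begin{equation}\label{eq:contr}
\begin{split}
\int_\Omega(u-v)_+(x,t)\,\rho\dif x&+\int_0^t\!\int_\Omega(u^m-v^m)_+\dif x\dif s\\
&\le D(g,h)+\iint_{\Omega_T}(f-\tilde f)_+\,\rho\dif x\dif s
\end{split}
\end{equation}
for $0<t<T$. For weighted contraction estimates of this kind in smooth
domains, see \cite[Chapter~6]{Vazquez}. In particular, solutions that are
continuous up to the boundary obey the comparison principle in every
cylinder.

\begin{proposition}\label{prop:dual}
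Let $g$ be a bounded measurable boundary function and let
$f\in C(\overline\Omega_T)$. There is exactly one bounded continuous
function $u=S(g,f)$ in $\Omega_T$ satisfying \eqref{eq:dual}. It is a
weak solution with source $f$, and it has the following properties.
\begin{enumerate}
\item If $g\in C(\overline\Omega_T)$, the solutions $u_j$ in $Q_j$ with
source $f$ and boundary values $g$ converge to $S(g,f)$ locally
uniformly.
\item If the $g_k$ are measurable and uniformly bounded, and $g_k\to g$
almost everywhere, then $S(g_k,f)\to S(g,f)$ locally uniformly.
\item The estimate \eqref{eq:contr} holds for $u=S(g,f)$ and
$v=S(h,\tilde f)$. In particular, $S$ is increasing in both arguments.
\end{enumerate}
\end{proposition}
\begin{proof}
Uniqueness is Lemma~\ref{lem:unique}. Let $g\in C(\overline\Omega_T)$. By
Proposition~\ref{prop:basic}, every subsequence of $(u_j)$ has a further
subsequence converging locally uniformly to a bounded weak solution with
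source $f$. The identities \eqref{eq:dual} in $Q_j$ pass to the limit, by
dominated convergence and the convergence of $G_j$ and $\omega_x^j$. This
proves existence for continuous data, and (1). In the same way
\eqref{eq:contr} passes from $Q_j$ to $\Omega_T$ when $g$ and $h$ are
continuous.

A bounded measurable function is the almost everywhere limit of a
uniformly bounded sequence of continuous functions. Along any uniformly
bounded sequence $g_k\to g$ we have $J_{g_k}\to J_g$ pointwise, because
$\omega_x\ll\omega$. Compactness and dominated convergence now give
existence, with $|S(g,f)|\le\|g\|_\infty+T\|f\|_\infty$, and then (2) and
(3).
\end{proof}

We call $S(g,f)$ the \emph{dual solution} and write $S(g)=S(g,0)$. If $g$
is measurable and bounded from below, possibly with the value $+\infty$,
we define
\[
S(g)=\lim_{k\to\infty}S(\min\{g,k\}).
\]
This is a weak solution whenever it is locally bounded. For $g\ge0$,
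monotone convergence gives $I_{S(g)}=J_g$ with values in $[0,\infty]$.

The last result of this section is needed only for unbounded data. It is
the usual local supremum estimate, applied to the subsolutions $u_+$ and
$u_-$. See \cite{Andreucci} for $m>1$ and \cite[Appendix~B]{DGV} for
$m<1$. We write $m_c=(N-2)_+/N$.

\begin{lemma}\label{lem:sup}
Let $m>m_c$. A family of weak solutions $u$ for which $|u|+|u|^m$ is
bounded in $L^1_{loc}$ is locally uniformly bounded.
\end{lemma}

\section{Viscosity supersolutions}

We use the definition and terminology of \cite{KLL}, without the sign
restriction.

\begin{definition}
A \emph{viscosity supersolution} is a lower semicontinuous function
$v:\Omega_T\to(-\infty,\infty]$, finite on a dense set, with the
following property. Whenever $V\Subset\Omega_T$ is a cylinder and
$h\in C(\overline V)$ is a weak solution with $h\le v$ on $\partial_pV$,
we have $h\le v$ in $V$. A function $u$ is a \emph{viscosity subsolution}
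if $-u$ is a viscosity supersolution.
\end{definition}

The minimum of two viscosity supersolutions is again one. By
\eqref{eq:contr}, a weak solution with a nonnegative source is a
viscosity supersolution.

\begin{lemma}\label{lem:lower}
Let $v$ be a viscosity supersolution and $g$ a measurable boundary
function, both bounded from below. If $\liminf_{z\to\xi}v(z)\ge g(\xi)$
for almost every $\xi\in\partial_p\Omega_T$, then $v\ge S(g)$.
\end{lemma}
\begin{proof}
We may assume that $|g|\le M$. The function
\[
h(\xi)=\min\Big\{\liminf_{z\to\xi}v(z),M\Big\}
\]
is bounded and lower semicontinuous on $\partial_p\Omega_T$. Choose
continuous functions $h_k<h$ increasing to $h$, and extend them
continuously to $\overline\Omega_T$. Fix $k$. By compactness, $h_k<v$ near
$\partial_p\Omega_T$, and hence on $\partial_pQ_j\cap\Omega_T$ for large
$j$. Comparison in $\Omega_j\times(\tau_j,T')$ for all $T'<T$ shows that
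the solution in $Q_j$ with boundary values $h_k$ lies below $v$.
Proposition~\ref{prop:dual} gives first $S(h_k)\le v$ and then
$S(g)\le S(h)\le v$.
\end{proof}

\begin{lemma}\label{lem:increasing}
If viscosity supersolutions $v_k$ increase to a function $v$ that is
finite on a dense set, then $v$ is a viscosity supersolution.
\end{lemma}
\begin{proof}
Let $V$ and $h$ be as in the definition, and let $S_V$ denote the dual
solution in $V$. Lemma~\ref{lem:lower} gives
$v_k\ge S_V(\min\{v_k,h\})$ in $V$. By Proposition~\ref{prop:dual}, the
right-hand side converges to $S_V(h)=h$.
\end{proof}

We need the \emph{Poisson modification} only for a continuous real-valued
viscosity supersolution $v$. Let $Q=B\times(t_1,T)$, where
$B\Subset\Omega$ is a ball and $t_1>0$. Define $P(v,Q)$ to be $v$ outside
$Q$, and the weak solution with boundary values $v$ in $Q$. This function
is continuous, lies below $v$, and increases with $v$. It is also a
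viscosity supersolution. Indeed, if a solution $h$ satisfies
$h\le P(v,Q)$ on $\partial_pV$, then $h\le v$ in $\overline V$. Hence
$h\le P(v,Q)$ in $\overline V\setminus Q$ and on $\partial_p(V\cap Q)$,
and \eqref{eq:contr} applies in the cylinder $V\cap Q$.

Lemma~\ref{lem:lower} also shows that the comparison principle
\cite[Theorem~3.3]{KLL} allows an exceptional set.

\begin{theorem}[Comparison Principle]\label{thm:comparison}
Let $u$ be a viscosity subsolution bounded from above, and $v$ a
viscosity supersolution bounded from below. If
\[
\limsup_{z\to\xi}u(z)\le\liminf_{z\to\xi}v(z)
\]
for almost every $\xi\in\partial_p\Omega_T$, then $u\le v$ in $\Omega_T$.
\end{theorem}
\begin{proof}
Let $g(\xi)=\min\{\liminf_{z\to\xi}v(z),\sup u\}$. Applying
Lemma~\ref{lem:lower} to $v$ and to $-u$, we get $u\le S(g)\le v$.
\end{proof}

\section{Perron solutions}

\begin{definition}
Let $g:\partial_p\Omega_T\to[-\infty,\infty]$ be arbitrary. We write
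$v\in\UC_g$ if $v$ is a viscosity supersolution, bounded from below, with
$\liminf_{z\to\xi}v(z)\ge g(\xi)$ at every $\xi\in\partial_p\Omega_T$. We
write $u\in\LC_g$ if $-u\in\UC_{-g}$. The \emph{upper and lower Perron
solutions} are
\[
\UP_g=\inf_{v\in\UC_g}v\qquad\text{and}\qquad\LP_g=\sup_{u\in\LC_g}u=-\UP_{-g}.
\]
The function $g$ is \emph{resolutive} if $\UP_g=\LP_g$ and this function
is a weak solution.
\end{definition}

For bounded $g$ both Perron solutions turn out to be weak solutions, so
that resolutivity just means $\UP_g=\LP_g$. The definition gives
\begin{equation}\label{eq:trunc}
\UP_g=\inf_k\UP_{\max\{g,-k\}}\qquad\text{and}\qquad
\LP_g=\sup_k\LP_{\min\{g,k\}}.
\end{equation}

\begin{remark}
In \cite{KLL} all solutions, subsolutions and supersolutions are
nonnegative. For bounded $g\ge0$ this leads to the same Perron solutions.
Indeed, for $v\ge0$ the proof of Lemma~\ref{lem:lower} works with
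$\max\{h_k,0\}$, and then it uses only comparison with nonnegative
solutions. Applied in subcylinders, the lemma yields comparison with all
solutions. Moreover, the members of $\UC_g$ are nonnegative, and
$u\in\LC_g$ may be replaced by $\max\{u,0\}$.
\end{remark}

Every boundary function $g$ has a \emph{measurable envelope} $g^*\ge g$,
which lies almost everywhere below each measurable majorant of $g$. It is
obtained by minimizing $\int\arctan h\dif\mu$ over all measurable
$h\ge g$. Put $g_*=-(-g)^*$. Then $g$ is measurable if and only if
$g_*=g^*$ almost everywhere. We choose the envelopes between $\inf g$ and
$\sup g$, and note that
\[
(\max\{g,-k\})^*=\max\{g^*,-k\},\qquad(\min\{g,k\})_*=\min\{g_*,k\}.
\]
If $v\in\UC_g$, its lower limit on the boundary is a Borel majorant of
$g$, and hence of $g^*$ almost everywhere. Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:easy}
\UP_g\ge S(g^*)\quad\text{if $g$ is bounded from below.}
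\end{equation}

\section{Resolutivity}

We can now state the first main result.

\begin{theorem}[Resolutivity]\label{thm:main}
Let $m>0$, let $\Omega\subset\R^N$ be a bounded open set, and let
$g:\partial_p\Omega_T\to\R$ be bounded. Then
\[
\UP_g=S(g^*)\qquad\text{and}\qquad\LP_g=S(g_*).
\]
The function $g$ is resolutive if and only if it is measurable with
respect to $\mu$.
\end{theorem}

To reverse \eqref{eq:easy} we have to produce members of the upper class
close to $S(g^*)$. We start with a logarithmic cutoff function. Only the
positive part of its Laplacian can be small, because
$-\int_\Omega\rho\,\Delta\eta\dif x=\int_\Omega\eta\dif x$.

\begin{lemma}\label{lem:cutoff}
For every $\varepsilon>0$ there is $\eta\in C_0^\infty(\Omega)$ such that
$0\le\eta\le1$ and
\[
\int_\Omega\big(1-\eta+|\nabla\eta|^2+(\Delta\eta)_+\big)\rho\dif x<\varepsilon.
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be smooth and nondecreasing, with $\kappa=0$ on $(-\infty,0]$
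and $\kappa=1$ on $[1,\infty)$. For $L>1$ put
$F(s)=\kappa(2+L^{-1}\log s)$ and $F(0)=0$. The continuous function
$b=(F')^2+(F'')_+$ vanishes outside $[e^{-2L},e^{-L}]$. Since
$\kappa'\ge0$, we have $b(s)\le c(Ls)^{-2}$. Therefore
\[
B(s)=\int_0^srb(r)\dif r\le\frac cL\quad\text{for all }s\ge0.
\]
Let $\rho_j=G_j[1]$, extended by zero, and let
$\eta=F(\rho_j)\in C_0^\infty(\Omega)$. Then
$\Delta\eta=F''(\rho_j)|\nabla\rho_j|^2-F'(\rho_j)$, so that
\[
|\nabla\eta|^2+(\Delta\eta)_+\le b(\rho_j)|\nabla\rho_j|^2.
\]
We have $\rho_j\uparrow\rho$ and
$\int_\Omega|\nabla(\rho-\rho_j)|^2\dif x=\int_\Omega(\rho-\rho_j)\dif x\to0$.
Consequently
\[
\lim_{j\to\infty}\int_\Omega b(\rho_j)|\nabla\rho_j|^2\rho\dif x
=\int_\Omega\nabla\rho\cdot\nabla B(\rho)\dif x
=\int_\Omega B(\rho)\dif x\le\frac{c|\Omega|}{L}.
\]
Finally, $\int_\Omega(1-\eta)\rho\dif x$ tends to
$\int_\Omega(1-F(\rho))\rho\dif x\le e^{-L}|\Omega|$. Choose first $L$ and
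then $j$ large.
\end{proof}

\begin{lemma}\label{lem:source}
Let $g\in C(\partial_p\Omega_T)$ and $\varepsilon>0$. There is a
nonnegative $f\in C(\overline\Omega_T)$ such that
$\iint_{\Omega_T}f\rho\dif x\dif t\le\varepsilon$ and
\[
\liminf_{z\to\xi}S(g,f)(z)\ge g(\xi)-\varepsilon
\quad\text{for every }\xi\in\partial_p\Omega_T.
\]
\end{lemma}
\begin{proof}
Extend $g$ continuously to $\overline\Omega_T$. Fix an odd integer
$q>\max\{m,2\}$ and let $\theta(s)=|s|^{q/m-1}s$. Then $\theta$ is an
increasing $C^1$ homeomorphism of $\R$ and $\theta(s)^m=s^q$. Choose a
polynomial $\Psi$ with $g-\varepsilon\le\theta(\Psi)\le g$ on
$\overline\Omega_T$, and let $M=\max_{\overline\Omega_T}|\Psi|$.

Let $\eta\in C_0^\infty(\Omega)$ with $0\le\eta\le1$, and let
$\sigma:[0,T]\to[0,1]$ be smooth and nondecreasing with $\sigma(0)=0$. Put
\[
\psi=\Psi-\eta(x)\sigma(t)(\Psi+M)\qquad\text{and}\qquad w=\theta(\psi).
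\]
Then $-M\le\psi\le\Psi$. Hence $w\le g$ on $\overline\Omega_T$, while
$w=\theta(\Psi)\ge g-\varepsilon$ on $\partial_p\Omega_T$. Since
$\Psi+M\ge0$ and $\sigma'\ge0$, we have
\begin{gather*}
\psi_t\le c(1-\eta\sigma),\qquad
|\nabla\psi|^2\le c(1-\eta\sigma+|\nabla\eta|^2),\\
-\Delta\psi\le c\big(1-\eta\sigma+|\nabla\eta|+(\Delta\eta)_+\big),
\end{gather*}
with constants independent of $\eta$ and $\sigma$. As $\theta'\ge0$ and
$\psi^{q-1}\ge0$, it follows that
\begin{align*}
w_t-\Delta w^m&=\theta'(\psi)\psi_t-q\psi^{q-1}\Delta\psi
-q(q-1)\psi^{q-2}|\nabla\psi|^2\\
&\le c\big(1-\eta\sigma+|\nabla\eta|+|\nabla\eta|^2+(\Delta\eta)_+\big).
\end{align*}
Let $f$ be the last expression. By Lemma~\ref{lem:cutoff} and H\"older's
inequality, we can choose $\eta$ and $\sigma$ so that
$\iint f\rho\dif x\dif t\le\varepsilon$. The function $w$ is a weak
solution with a continuous source not exceeding $f$. By
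\eqref{eq:contr}, it lies below the solution in $Q_j$ with source $f$ and
boundary values $g$. Thus $w\le S(g,f)$, and the claim follows from the
continuity of $w$ on $\overline\Omega_T$.
\end{proof}

The next proposition combines countably many of these sources. We allow
unbounded data for later use.

\begin{proposition}\label{prop:upper}
Let $g$ be bounded from below, and let $u=S(g^*)$.
\begin{enumerate}
\item If $u$ is finite almost everywhere, then $\UP_g=u$ almost everywhere
in $\Omega_T$.
\item If $g$ is bounded, or if $m>m_c$ and $u$ is locally bounded, then
$\UP_g=u$ everywhere in $\Omega_T$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $0<\varepsilon<1$. We first construct a lower semicontinuous majorant
of $g^*$, as in the Vitali--Carath\'eodory theorem. Put $\Phi(s)=s+s^m$
and $a=\min\{\inf g,0\}$. Approximation from below by simple functions
gives
\[
\Phi(g^*)=\Phi(a)+\sum_{i}a_i\chi_{E_i},
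\]
with $a_i>0$ and $E_i$ measurable. Choose relatively open sets
$V_i\supset E_i$ with $\sum_ia_i\mu(V_i\setminus E_i)\le\varepsilon$, and
define $h$ by $\Phi(h)=\Phi(a)+\sum_ia_i\chi_{V_i}$. Then $h\ge g^*\ge g$
and $h$ is lower semicontinuous. For every $k$,
\[
\Phi(\min\{h,k\})-\Phi(\min\{g^*,k\})\le\sum_ia_i\chi_{V_i\setminus E_i}.
\]
Take continuous functions $g_k\uparrow h$ with $a\le g_k\le k$. Both terms
of $\Phi$ are increasing, so the last inequality implies
\[
D(g_k,\min\{g^*,k\})\le\varepsilon.
\]

Let $f_k$ be the source given by Lemma~\ref{lem:source} for $g_k$ and
$2^{-k}\varepsilon$, and put
\[
v_k=S(g_k,f_1+\dots+f_k),\qquad v=\lim_{k\to\infty}v_k.
\]
The $v_k$ form an increasing sequence of continuous viscosity
supersolutions, and $v_k\ge a$. Since $v\ge S(g_k,f_k)$ for every $k$,
\[
\liminf_{z\to\xi}v(z)\ge h(\xi)\ge g(\xi)\quad\text{for every }\xi\in\partial_p\Omega_T.
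\]
Apply \eqref{eq:contr} to $v_k$ and $S(\min\{g^*,k\})$. The right-hand
side is at most $2\varepsilon$, and the second function lies below $u$.
By monotone convergence,
\begin{equation}\label{eq:close}
\iint_{\Omega_T}\big((v-u)_+\,\rho+(v^m-u^m)_+\big)\dif x\dif t
\le2(T+1)\varepsilon.
\end{equation}
Thus $v$ is finite almost everywhere, and $v\in\UC_g$ by
Lemma~\ref{lem:increasing}. By \eqref{eq:easy} we have
$u\le\UP_g\le v$. Letting $\varepsilon\to0$ proves (1).

For (2), let $Q=B\times(t_1,T)$ with $B\Subset\Omega$ a ball and $t_1>0$.
Put $M=\sup g\le\infty$ and
\[
w_k=P(\min\{v_k,M\},Q),\qquad w^\varepsilon=\lim_{k\to\infty}w_k.
\]
The sequence is increasing, and $w^\varepsilon=\min\{v,M\}$ near
$\partial_p\Omega_T$. Hence $w^\varepsilon\in\UC_g$ and
$u\le\UP_g\le w^\varepsilon\le v$. The solutions $w_k$ are locally bounded
in $Q$, uniformly in $k$ and $\varepsilon$. This is clear if $M<\infty$.
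Otherwise it follows from $a\le w_k\le v$, \eqref{eq:close} and
Lemma~\ref{lem:sup}. By Proposition~\ref{prop:basic}, the $w^\varepsilon$
are weak solutions in $Q$, and they converge locally uniformly in $Q$
along some sequence $\varepsilon\to0$. The limit equals $u$ almost
everywhere by \eqref{eq:close}, and hence everywhere, since $u$ is
continuous. Thus $\UP_g=u$ in $Q$, and such cylinders cover $\Omega_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two formulas follow by applying Proposition~\ref{prop:upper} to $g$
and $-g$. If $g$ is measurable, then $g^*=g_*$ almost everywhere, and $g$
is resolutive. Conversely, if $S(g^*)=S(g_*)$, then $J_{g^*}=J_{g_*}$ by
\eqref{eq:dual}. Integrating over $\Omega$ and letting $t\to T$, we obtain
$D(g^*,g_*)=0$. Hence $g$ is measurable.
\end{proof}

\begin{remark}\label{rem:A}
Theorems~\ref{thm:comparison} and~\ref{thm:main} hold, with the same
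proofs, for $\partial_tu=\Delta A(u)$. Here $A$ is an increasing
homeomorphism of $\R$ with $A(0)=0$, which is smooth with $A'>0$ off the
origin and satisfies $A'\ge c|A|^{1-\delta}$ near the origin for some
$c,\delta>0$. The last condition holds, for instance, if $sA'(s)/A(s)$
stays between two positive constants, as in \cite{DK}. It is used only in
Lemma~\ref{lem:source}, where it makes $\theta(s)=A^{-1}(s^q)$
continuously differentiable for $q>1/\delta$. In arguments by symmetry,
$A(s)$ is replaced by $-A(-s)$.
\end{remark}

\section{Unbounded boundary functions}

In this section $\Omega$ is connected. If $g\ge0$ is measurable, then
$J_g(\cdot,t)$ is either superharmonic or identically $+\infty$. We say
that $g$ has \emph{finite mass} if $J_g(\cdot,t)\not\equiv\infty$ for every
$t<T$. When $\Omega$ is smooth, this means that
\[
\int_\Omega g(x,0)\operatorname{dist}(x,\partial\Omega)\dif x
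+\int_0^t\!\int_{\partial\Omega}g^m\dif\mathcal H^{N-1}\dif s<\infty
\quad\text{for every }t<T.
\]
For data of finite mass the criterion of Theorem~\ref{thm:main} persists.

\begin{theorem}\label{thm:finite}
Let $m>0$, and let $g:\partial_p\Omega_T\to[-\infty,\infty]$ be such that
$|g|^*$ has finite mass. Then $\UP_g=\LP_g$ almost everywhere in
$\Omega_T$ if and only if $g$ is measurable. If $m>m_c$, then $g$ is
resolutive if and only if it is measurable.
\end{theorem}
\begin{proof}
Let $\gamma=|g|^*$ and $w=S(\gamma)$. We may assume that
$|g_*|,|g^*|\le\gamma$. Superharmonic functions are locally integrable,
and the Green function has a positive lower bound on compact sets. Thus
$I_w=J_\gamma$ shows that $w+w^m\in L^1_{loc}(\Omega_T)$. If $m>m_c$, then
$w$ is locally bounded, by Lemma~\ref{lem:sup} applied to the solutions
$S(\min\{\gamma,k\})$.

Write $[s]_{k,l}=\max\{-k,\min\{s,l\}\}$ and put
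\[
\overline u=\inf_k\sup_lS([g^*]_{k,l}),\qquad
\underline u=\sup_l\inf_kS([g_*]_{k,l}).
\]
Then $\underline u\le\overline u$, and all the functions involved lie
between $-w$ and $w$. By \eqref{eq:trunc} and
Proposition~\ref{prop:upper}, $\UP_g=\overline u$ and $\LP_g=\underline u$
almost everywhere. If $m>m_c$, these equalities hold everywhere, and both
functions are weak solutions by Proposition~\ref{prop:basic}.

Dominated convergence gives $I_{\overline u}=J_{g^*}$ and
$I_{\underline u}=J_{g_*}$ wherever $J_\gamma<\infty$, which is almost
everywhere. Both sides of
\[
I_{\overline u}-I_{\underline u}=J_{g^*}-J_{g_*}
\]
are sums of integrals of nonnegative functions. The left side vanishes
almost everywhere exactly when $\overline u=\underline u$ almost
everywhere. The right side does so exactly when $g^*=g_*$ almost
everywhere.
\end{proof}

The second main result makes no assumption on the size of $g$.

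\begin{theorem}[Slow diffusion]\label{thm:slow}
Let $m>1$, and let $g:\partial_p\Omega_T\to[0,\infty]$ be arbitrary. Then
$g$ is resolutive if and only if both of the following conditions hold.
\begin{enumerate}
\item The function $g$ is measurable on $\partial\Omega\times[0,T]$, and
\[
\int_{t_1}^{t_2}\!\!\int_{\partial\Omega}g^m\dif\omega_x\dif t<\infty
\quad\text{whenever }0<t_1<t_2<T,
\]
for one, and hence every, $x\in\Omega$.
\item If $g_*$ has finite mass, then $g(\cdot,0)$ is Lebesgue measurable
in $\Omega$.
\end{enumerate}
In that case $\UP_g=\LP_g=S(g_*)$.
\end{theorem}

For example, the function equal to $+\infty$ on the bottom and to $0$ on
the lateral boundary is resolutive. These are the data of the friendly
giant of Dahlberg and Kenig \cite{DaK}. The function stays resolutive if
its initial values are replaced by arbitrary nonnegative ones outside a
small ball. Thus unbounded resolutive functions need not be measurable.

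The proof uses the following consequence of the dichotomy of Kinnunen,
Lehtel\"a, Lindqvist and Parviainen \cite[Theorems~3.1 and~4.1]{KLLP}.

\begin{proposition}\label{prop:dichotomy}
Let $m>1$, and let $v$ be a positive viscosity supersolution in
$\Omega\times(-T,T)$ such that $v^m$ is not locally integrable. Then there
is $t_0\in(-T,T)$ such that, for every $x_0\in\Omega$, we have
$v(x,t)\to\infty$ as $(x,t)\to(x_0,t_0)$ with $t>t_0$.
\end{proposition}

We also need to compare time integrals of $u^m$ with the data. Call
$\zeta\in C^1([0,T])$ \emph{admissible} if it is nonnegative, vanishes near
$T$, and satisfies $|\zeta'|\le c\zeta^{1/m}$. Sufficiently high powers of
smooth cutoff functions are admissible when $m>1$.

\begin{lemma}\label{lem:twosided}
Let $m>1$, let $g\ge0$ be measurable, and let $u=S(g)$. For an admissible
$\zeta$ put
\[
Y(x)=\int_0^T\zeta u^m\dif t,\qquad
Z(x)=\zeta(0)G[g(\cdot,0)](x)+\int_0^T\zeta\int_{\partial\Omega}g^m\dif\omega_x\dif t,
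\]
where the first term of $Z$ is omitted if $\zeta(0)=0$. Then
\[
\tfrac12Z-c\le Y\le\tfrac32Z+c\quad\text{in }\Omega,
\]
with $c$ independent of $g$. Wherever $Z$ is finite, we have
\begin{equation}\label{eq:YZ}
Z=Y-G\Big[\int_0^T\zeta'u\dif t\Big].
\end{equation}
\end{lemma}
\begin{proof}
Let $s\ge0$ be a bounded continuous superharmonic function in $\Omega$,
and let $\lambda>0$. The function $G_j[\chi_{\{s>\lambda\}}]$ is at most
$\|\rho\|_\infty$, vanishes on $\partial\Omega_j$, and is harmonic in
$\Omega_j\cap\{s<\lambda\}$. Using the maximum principle in this set and
letting $j\to\infty$, we get
\[
G[\chi_{\{s>\lambda\}}]\le\|\rho\|_\infty\min\{1,s/\lambda\}.
\]
Integration with respect to $\mathrm d(\lambda^{1/m})$ yields
\begin{equation}\label{eq:power}
G[s^{1/m}]\le\frac m{m-1}\|\rho\|_\infty\,s^{1/m}.
\end{equation}

Suppose first that $g$ is bounded. Multiplying $I_u=J_g$ by $-\zeta'$ and
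integrating in time gives \eqref{eq:YZ}. Let
$R=G[\int_0^T|\zeta'|u\dif t]$, so that $|Y-Z|\le R$. The function $s=Z+R$
is bounded, continuous and superharmonic, and $Y\le s$. H\"older's
inequality gives $\int_0^T|\zeta'|u\dif t\le cY^{1/m}$. By
\eqref{eq:power} and Young's inequality,
\[
R\le cG[s^{1/m}]\le cs^{1/m}\le\tfrac13(Z+R)+c.
\]
Thus $|Y-Z|\le R\le\frac12Z+c$. For general $g$ we apply this to
$\min\{g,k\}$. The bounds for $Y$ and $R$ survive by monotone convergence.
Where $Z$ is finite, so is $R$, and \eqref{eq:YZ} follows by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By \eqref{eq:trunc}, Theorem~\ref{thm:main} and \eqref{eq:easy},
\begin{equation}\label{eq:chain}
\LP_g=S(g_*)\le S(g^*)\le\UP_g.
\end{equation}

Suppose that $g$ is resolutive. Then $u=S(g_*)=S(g^*)$ is locally bounded.
Apply Lemma~\ref{lem:twosided} to $g_*$ and to $g^*$, with $\zeta$
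compactly supported in $(0,T)$. Since $Y$ is finite, both functions $Z$
are finite. They are equal by \eqref{eq:YZ}. As $\zeta$ is arbitrary, this
proves (1). If $g_*$ has finite mass, then $J_{g^*}=I_u=J_{g_*}$ is finite
at some point. Hence $g^*(\cdot,0)=g_*(\cdot,0)$ almost everywhere, which
proves (2).

Conversely, assume (1) and (2). By Lemma~\ref{lem:twosided}, $S(g^*)^m$ is
locally integrable in $\Omega_T$. By Lemma~\ref{lem:sup}, $S(g^*)$ and
$S(g_*)$ are locally bounded, and hence weak solutions.
Proposition~\ref{prop:upper} gives $\UP_g=S(g^*)$. It remains to prove
that $S(g_*)=S(g^*)$. If $g_*$ has finite mass, then $g$ is measurable and
this is clear.

Assume therefore that $J_{g_*}(\cdot,t')\equiv\infty$ for some $t'<T$. For
$0<\varepsilon<1$ let $g_\varepsilon=\max\{g_*,\varepsilon\}$ and
$u_\varepsilon=S(g_\varepsilon)\ge\varepsilon$. As above, $u_\varepsilon$
is a weak solution and $u_\varepsilon=\UP_{g_\varepsilon}$.
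Lemma~\ref{lem:twosided}, with $\zeta=1$ on $[0,t']$, shows that
\begin{equation}\label{eq:infinite}
\int_0^T\zeta u_\varepsilon^m(x,t)\dif t=\infty\quad\text{for every }x\in\Omega.
\end{equation}

Extend $u_\varepsilon$ by $\varepsilon$ for $t\le0$. The extension is a
viscosity supersolution in $\Omega\times(-T,T)$. To see this, let a
solution $h$ lie below it on $\partial_pU_{t_1,t_2}$, where
$t_1\le0<t_2$. Then $h\le\varepsilon$ for $t\le0$. Apply \eqref{eq:contr}
to $h$ and $u_\varepsilon$ in $U_{\tau,t_2}$, where $\tau>0$. The
right-hand side is at most $c\int_U(h(x,\tau)-\varepsilon)_+\dif x$, which
tends to zero as $\tau\to0$. Thus $h\le u_\varepsilon$.

By \eqref{eq:infinite}, Proposition~\ref{prop:dichotomy} applies to the
extension. The time $t_0$ must be $0$, since the extension is locally
bounded for $t\ne0$. Every $v\in\UC_{g_\varepsilon}$ lies above
$u_\varepsilon$, and so it tends to $+\infty$ at each point of
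$\Omega\times\{0\}$. On the lateral boundary, its lower limit is at least
$g_*=g^*$ almost everywhere. Lemma~\ref{lem:lower} gives $v\ge S(g^*)$.
Taking the infimum over $v$, we obtain $u_\varepsilon\ge S(g^*)$.

Finally, we apply \eqref{eq:contr} to the truncations of $g_\varepsilon$
and $g_*$ and use Fatou's lemma. This gives
\[
\iint_{\Omega_T}\big(S(g^*)^m-S(g_*)^m\big)\dif x\dif t
\le\iint_{\Omega_T}\big(u_\varepsilon^m-S(g_*)^m\big)\dif x\dif t
\le\varepsilon\mu(\partial_p\Omega_T).
\]
Let $\varepsilon\to0$. Since $S(g^*)$ and $S(g_*)$ are continuous, they
coincide.
\end{proof}

In the fast diffusion case the two parts of the boundary exchange roles:
the size restriction concerns only the initial values.

\begin{theorem}[Fast diffusion]\label{thm:fast}
Let $m_c<m<1$. A measurable function $g:\partial_p\Omega_T\to[0,\infty]$
is resolutive if and only if $g(\cdot,0)\in L^1_{loc}(\Omega)$.
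\end{theorem}
\begin{proof}
The relations \eqref{eq:chain} hold for every $m>0$. Together with
Proposition~\ref{prop:upper}, they show that $g$ is resolutive if and only
if $S(g)$ is locally bounded. We use the local mass estimate of Herrero
and Pierre \cite{HP}. Let $\eta$ be a sufficiently high power of a cutoff
function in $C_0^\infty(\Omega)$, so that $|\Delta\eta|\le c\eta^m$. Put
$u_k=S(\min\{g,k\})$ and $y_k(t)=\int_\Omega u_k(x,t)\eta\dif x$. Testing
\eqref{eq:dual} with $-\Delta\eta$ gives
\[
y_k(t)=\int_\Omega\min\{g(x,0),k\}\,\eta\dif x
+\int_0^t\!\int_\Omega u_k^m\Delta\eta\dif x\dif s.
\]
By H\"older's inequality $|y_k'|\le cy_k^m$, and hence
\[
\big|(1+y_k(t))^{1-m}-(1+y_k(0+))^{1-m}\big|\le ct,
\]
with $c$ independent of $k$. If $S(g)$ is locally bounded, this bounds
$y_k(0+)$, so that $g(\cdot,0)\in L^1_{loc}(\Omega)$. Conversely, if
$g(\cdot,0)\in L^1_{loc}(\Omega)$, then $(u_k)$ is bounded in
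$L^1_{loc}(\Omega_T)$, and $S(g)$ is locally bounded by
Lemma~\ref{lem:sup}.
\end{proof}

\end{document}
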